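\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Shift}{Shift}
\DeclareMathOperator{\chr}{char}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Symbol Length and Division by $p$ in Milnor $K$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a prime $p$ and an integer $n\geq 2$, we study the symbol length of a class in $K_nF/p^mK_nF$ that becomes a sum of $\ell$ symbols in $K_nF/p^{m+1}K_nF$, where $\ell$ is arbitrary.
When $\chr(F)=p$, we prove that it is bounded in terms of $p$, $n$ and $\ell$ alone, and that for $m=1$ its largest value is $p^{\ell}$ up to a factor polynomial in $\ell$.
The exponential lower bound holds in characteristic $0$ too.
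We also obtain a uniform upper bound over henselian discretely valued fields of mixed characteristic $(0,p)$ with bounded ramification and arbitrary residue field. For $p=2$, the Pfister numbers over these fields are bounded as well, in every degree.
\end{abstract}

\maketitle

\section{Introduction}

Given a field $F$ and a prime $p$, the symbol length of a class in $K_nF/p^mK_nF$ is the least number of symbols that add up to it.
When $\chr(F)=p$ or $F$ contains a primitive $p^{m+1}$th root of unity, multiplication by $p$ embeds this group into $K_nF/p^{m+1}K_nF$.
Suppose the image of a class $\omega$ is a sum of $\ell$ symbols. One would like to know whether this bounds the symbol length of $\omega$, and how fast the bound must grow.

For $n=2$ and $\ell=1$ the question goes back to Tignol \cite{Tignol}, who obtained the bound $p$ in the Brauer group.
Chapman \cite{Chapman} treated $p=2$. He proved the bound $2^{n-1}$ for $\ell=1$, and when $\chr(F)\neq 2$ he gave bounds for $\ell\leq 3$, and for $\ell=4$ if $n=2$.
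Matzri \cite{Matzri} treated $\ell=1$ for odd $p$, assuming for $n>3$ that $F$ has no nontrivial extension of degree prime to $p$.
In characteristic $2$, Barry, Chapman and Laghribi \cite{BCL} reached $\ell\leq 4$ for $n=2$.
The results for several symbols depend on chain lemmas, which are available only for short sums.
For the parallel question in Kato--Milne cohomology, see \cite{CKM}, where an exponential upper bound is proved for the Brauer group.

We show here that when $\chr(F)=p$ there is a bound for all $p$, $n$ and $\ell$, independent of $F$ and of $m$ (Theorem \ref{uniform}).
We also find its order of growth for $m=1$. The largest symbol length $s$ that occurs in characteristic $p$ satisfies
$$\frac{(p^\ell-1)\,p^{n-2}}{n}\ \leq\ s\ \leq\ T\cdot n\ell\binom{n+\ell-2}{n-1}\,p^{\,n+\ell-2},$$
where $T$ depends only on $p$ and $n$, and $T=1$ for $p=2$ (Theorems \ref{upper} and \ref{lower}).
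For each larger $m$ we give an explicit upper bound that is still exponential in $\ell$.
The lower bound holds for all $m$, and also over rational function fields over $\mathbb{C}$. Thus any extension of the results of \cite{Chapman} to arbitrary $\ell$ has to be at least exponential.

The uniform upper bound extends to henselian discretely valued fields of characteristic $0$ with bounded absolute ramification index, whose residue field is any field of characteristic $p$.
For $p=2$, this answers over such fields the question of Brosnan, Reichstein and Vistoli \cite{BRV} on the finiteness of Pfister numbers (Corollary \ref{pfister}).
We do not settle the problem for arbitrary fields of characteristic different from $p$ when $n\geq 3$. Moreover, our bound that is independent of $m$ is not explicit, and for $\ell\leq 4$ the earlier bounds are better where they apply.

No chain lemma is used. We show that a minimal vanishing sum of $\ell$ symbols involves at most $n+\ell-2$ elements that are $p$-independent. We then locate its quotient by $p$ by lifting differential forms to $\mathbb{Z}/p^2$, and convert the result into symbols by a lemma of Kato.
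The idea of bounding symbol length by the $p$-rank of a field of definition appears in \cite{CM}.

\section{Preliminaries}

Integer multiples of symbols are symbols, so signs do not affect symbol length.
Write $\Shift: K_nF/p^mK_nF\to K_nF/p^{m+1}K_nF$ for multiplication by $p$.
It is injective when $\chr(F)=p$, because $K_nF$ then has no $p$-torsion \cite{Izhboldin}. It is also injective when $F$ contains a primitive $p^{m+1}$th root of unity (see \cite[Section 2]{Chapman}).
In both cases, if $\Shift(\omega)$ is represented by $\alpha\in K_nF$, then $\alpha\in pK_nF$, and every $\beta$ with $p\beta=\alpha$ represents $\omega$. Our task is therefore to divide a sum of $\ell$ symbols by $p$.

Suppose $\chr(F)=p$. Let $\Omega^n_F\supseteq Z^n_F\supseteq B^n_F$ be the groups of all, closed and exact $n$-forms. The inverse Cartier operator gives an additive map
$$\wp:\Omega^n_F\to\Omega^n_F/B^n_F,\qquad u\textstyle\bigwedge_k\dlog x_k\mapsto (u^p-u)\bigwedge_k\dlog x_k,$$
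whose cokernel is denoted by $H_p^{n+1}(F)$.
The Bloch--Kato--Gabber theorem \cite[Theorem 2.1]{BK} states that
$$\dlog: K_nF/pK_nF\to\ker(\wp),\qquad \{x_1,\dots,x_n\}\mapsto\dlog x_1\wedge\dots\wedge\dlog x_n$$
is an isomorphism. For finite separable extensions it takes the norm to the trace \cite[Section 9.5]{GS}.
We also use Jacobson's formula: for a derivation $D$ of $F$ and $y\in F$, we have the equality of operators
\begin{equation}\label{jacobson}
(D+y)^p=D^p+y^p+D^{p-1}(y).
\end{equation}

Suppose further that $F$ has a finite $p$-basis $b_1,\dots,b_R$. Put
$$F_i=F^p(b_1,\dots,b_i),\qquad N_i=\bigoplus_{k=1}^{p-1}F_{i-1}b_i^k,\qquad N_I=\bigoplus_{i\in I}N_i,$$
so that $F_i=F_{i-1}\oplus N_i$.
Put $e_i=\dlog b_i$, and $e_I=e_{i_1}\wedge\dots\wedge e_{i_n}$ for $I=\{i_1<\dots<i_n\}$.
Write $J\leq I$ if $j_k\leq i_k$ for all $k$, and call $\sum_{i\in I}2^i$ the weight of $I$.
The support of a form $\sum u_Ie_I$ is the set of all $I$ with $u_I\neq 0$. Its leading index is the member of the support of largest weight.

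For $\theta\in\{0,\dots,p-1\}^R$ put $e_\theta=\sum\theta_ie_i$. The decomposition $F=\bigoplus_\theta F^pb^\theta$ splits every form into $\theta$-components, and $d(c^pb^\theta e_J)=c^pb^\theta e_\theta\wedge e_J$.
Hence the $\theta$-component of an exact form is $b^\theta e_\theta\wedge\lambda$, where $\lambda$ has coefficients in $F^p$. In particular, its $0$-component vanishes.
If the $\theta$-component is nonzero, then its leading index $I$ contains the largest $i$ with $\theta_i\neq 0$. Otherwise $e_i\wedge e_I$ would occur in its product with $e_\theta$, and this product is zero. Consequently:
\begin{equation}\label{leading}
\text{the leading coefficient of an exact form with leading index $I$ is in $N_I$.}
\end{equation}

Finally, we need the following standard bound, valid in any characteristic.

\begin{lem}\label{norm}
The norm of a symbol in $K_n$ from a simple extension of degree at most $d$ is a sum of at most $n^{d-1}d!$ symbols.
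\end{lem}

\begin{proof}
By induction on $d$, the case $d=1$ being clear.
Write the extension as $F[X]/(f)$ and represent the entries by polynomials $g_1,\dots,g_n$ of degree less than $\deg f$.
Apply Weil reciprocity \cite[Section 7.4]{GS} to $\{f,g_1,\dots,g_n\}$. Up to sign, our norm is the sum of the residue at infinity and of the norms of the residues at the prime factors of $g_1\cdots g_n$. There are at most $n(d-1)$ such factors, all of degree less than $d$.
Each residue is a symbol, because the rule $\{x,y\}=\{x,(-x)^ky\}$ and the Euclidean algorithm turn all entries but one into units at the given place.
It remains to note that $1+n(d-1)\cdot n^{d-2}(d-1)!\leq n^{d-1}d!$.
\end{proof}

From now on, $T=n^{d-1}d!$ with $d=(p-1)^{n-1}$. In particular, $T=1$ when $p=2$.

\section{Symbol Length in $K_nF/p^mK_nF$ in Characteristic $p$}

The first lemma is due to Kato (\cite[Section 1]{Kato}, see also \cite[Chapter 9]{GS}). We include a proof, because we need to control the degree of the auxiliary extension.

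\begin{lem}\label{kato}
Let $F$ be a field of characteristic $p$ with $p$-basis $b_1,\dots,b_R$, let $I=\{i_1<\dots<i_n\}$, and let $u\in F^\times$ satisfy $u-u^p\in N_I$.
Then there is a sum $\gamma\in K_nF$ of at most $T$ symbols with $\dlog\gamma\in ue_I+\sum_{J<I}Fe_J$.
\end{lem}

\begin{proof}
We first show, by induction on $n$, that after $n-1$ separable extensions of degree at most $p-1$ we can write $u=y_1\cdots y_n$ with $y_k-y_k^p\in N_{i_k}$. Such extensions preserve the $p$-basis, so the notation still makes sense over them.

For $n=1$ there is nothing to prove. Let $n\geq2$, $i=i_n$ and $I'=I\setminus\{i\}$.
Write $u=u^p+v+w$ with $v\in N_{I'}$ and $w\in N_i$. Since $F^p\cap N_{I'}=0$, we have $u^p+v\neq0$.
Adjoin $\mu$ with $\mu^{p-1}=u^p/(u^p+v)$. Then
$$\mu=\mu^p+(\mu/u)^p\,v\qquad\text{and}\qquad u/\mu=(u/\mu)^p+w/\mu.$$
The first equality gives $\mu-\mu^p\in N_{I'}$. In particular $\mu\in F(\mu)_{i-1}$, and so $w/\mu\in N_i$. Take $y_n=u/\mu$ and apply the induction hypothesis to $\mu$.

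Let $L$ be the resulting extension. Fix $k$, and put $y=y_k$, $i=i_k$ and $D=b_i\,\partial/\partial b_i$, acting on $L_i$.
We have $D^p=D$, and $D^{p-1}$ is the projection onto $N_i$, so $D^{p-1}(y)=y-y^p$.
By \eqref{jacobson}, $(D-y)^p=D-y$. Hence there are $x\in L_i^\times$ and $t\in\{0,\dots,p-1\}$ with $(D-y)x=tx$.
The element $x_k=xb_i^{-t}$ satisfies $\dlog x_k\in y_ke_i+\sum_{j<i}Le_j$. Therefore
$$\dlog\{x_1,\dots,x_n\}\in ue_I+\sum_{J<I}Le_J.$$
The degree $[L:F]$ is prime to $p$ and at most $(p-1)^{n-1}$. Let $\gamma$ be the norm of this symbol, multiplied by an inverse of $[L:F]$ modulo $p$, and apply Lemma \ref{norm}.
\end{proof}

\begin{cor}\label{support}
Let $F$ be as above, and let $\mathcal I$ be a family of $n$-element subsets of $\{1,\dots,R\}$ such that $J\leq I\in\mathcal I$ implies $J\in\mathcal I$.
If $\omega\in K_nF/pK_nF$ and $\dlog\omega$ is supported on $\mathcal I$, then the symbol length of $\omega$ is at most $T|\mathcal I|$.
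Moreover, every class in $K_nF/p^mK_nF$ has symbol length at most $mT\binom Rn$.
\end{cor}

\begin{proof}
Write $\dlog\omega=\sum u_Je_J$, with leading index $I$. The form $\sum(u_J-u_J^p)e_J$ is exact, so $u_I-u_I^p\in N_I$ by \eqref{leading}.
Subtracting the element given by Lemma \ref{kato} lowers the weight of the leading index and keeps the support inside $\mathcal I$.
After at most $|\mathcal I|$ steps the form is zero, and hence so is the class.
For the last statement, let $\mathcal I$ consist of all $n$-element subsets. Every element of $K_nF$ is then a sum of at most $T\binom Rn$ symbols and a multiple of $p$, and we repeat this $m$ times.
\end{proof}

The next lemma is an analogue, for exterior powers, of the splitting theorem of Lovitz and Petrov for product tensors \cite{LP}.

\begin{lem}\label{span}
Let $s_1,\dots,s_\ell\in\bigwedge^nW$ be nonzero decomposable elements, and let $W_1,\dots,W_\ell$ be the corresponding $n$-dimensional subspaces of the vector space $W$.
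Suppose $s_1+\dots+s_\ell=0$ and no nonempty proper subsum vanishes.
Then $\dim(W_1+\dots+W_\ell)\leq n+\ell-2$.
\end{lem}

\begin{proof}
We may assume the base field is infinite, and we use induction on $\ell$, which is at least $2$.
For a set $P$ of indices, put $s_P=\sum_{i\in P}s_i$ and $W_P=\sum_{i\in P}W_i$.
If $s_P\notin\bigwedge^nW_1$, then the vectors $v\in W_1$ with $v\wedge s_P=0$ form a proper subspace of $W_1$. Choose $v\in W_1$, nonzero and outside all these subspaces.
Then $s_P$ vanishes in $\bigwedge^n(W/\langle v\rangle)$ if and only if $s_P\in\bigwedge^nW_1$.

If all the $W_i$ equal $W_1$, we are done. Otherwise, the elements $s_i$ with $W_i\neq W_1$ have nonzero images modulo $v$, and these images add up to zero. Partition their indices into sets $P_1,\dots,P_k$, each giving a minimal vanishing sum modulo $v$.

Let $P$ be one of these sets. As $1\notin P$, we have $s_P\neq0$. Thus $s_P$ spans $\bigwedge^nW_1$ and lies in $\bigwedge^nW_P$, which forces $W_1\subseteq W_P$.
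The induction hypothesis gives $\dim W_P/\langle v\rangle\leq n+|P|-2$, that is, $\dim W_P/W_1\leq|P|-1$.
Adding up, $\dim(W_1+\dots+W_\ell)/W_1\leq(\ell-1)-k\leq\ell-2$.
\end{proof}

\begin{lem}\label{divide}
Let $\chr(F)=p$ and $n\geq 2$. Let $\alpha\in pK_nF$ be a sum of $\ell$ symbols whose entries generate an extension of $F^p$ of degree $p^r$.
Then $\alpha=p\beta$, where $\beta$ has symbol length at most $Tn\ell\binom r{n-1}p^r$ modulo $p$, and at most $mT\binom{n\ell p^r}{n}$ modulo $p^m$.
\end{lem}

\begin{proof}
Among the entries, choose $p$-independent $b_1,\dots,b_r$ generating this extension. Write each of the other entries as
\begin{equation}\label{expand}
a=\sum_{\theta\in\{0,\dots,p-1\}^r}c_{a,\theta}^{\,p}\,b^\theta,\qquad c_{a,\theta}\in F.
\end{equation}
Let $E$ be the field generated over $\mathbb F_p$ by the $b_i$ and the $c_{a,\theta}$. Complete $b_1,\dots,b_r$ to a $p$-basis $b_1,\dots,b_R$ of $E$. Then $R\leq r+(n\ell-r)p^r\leq n\ell p^r$.

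The given sum of symbols defines an element of $K_nE$, which we also call $\alpha$.
By \eqref{expand}, its form $\dlog\alpha\in\Omega_E^n$ is a combination of the $e_I$ with $I\subseteq\{1,\dots,r\}$. These remain independent in $\Omega^n_F$, so $\dlog\alpha=0$ already over $E$.
Hence $\alpha=p\beta$ with $\beta\in K_nE$, and the bound modulo $p^m$ follows from Corollary \ref{support}.

Let $\mathcal I$ be the family of index sets with at most one element larger than $r$. It satisfies the hypothesis of Corollary \ref{support}, and $|\mathcal I|\leq\binom r{n-1}R$. It remains to prove that $\dlog\beta$ is supported on $\mathcal I$.

Since $E$ is finitely generated over $\mathbb F_p$, its $p$-basis is a separating transcendence basis. So there is a finite \'etale algebra $A$ over the localized polynomial ring $(\mathbb Z/p^2)[b_1,\dots,b_R]_{(p)}$ with $A/pA=E$.
The module $\Omega_A^n$ is free on the $e_I$, and multiplication by $p$ identifies $\Omega^n_E$ with $p\Omega^n_A$.
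Choosing lifts $\tilde x_k\in A$, define
$$\delta:K_nE\to\Omega^n_A/p\,d\Omega_A^{n-1},\qquad\{x_1,\dots,x_n\}\mapsto\dlog\tilde x_1\wedge\dots\wedge\dlog\tilde x_n.$$
This does not depend on the lifts, because $\dlog(1+py)=p\,dy$. It respects the Steinberg relation, because $1-\tilde x$ lifts $1-x$.

Lift the entries of $\alpha$ by lifting the $c_{a,\theta}$ in \eqref{expand}. Then each $\dlog\tilde a$ lies in $\sum_{i\leq r}Ae_i+p\Omega^1_A$.
As $p^2=0$ in $A$, it follows that $\delta(\alpha)$ is represented by a form supported on $\mathcal I$. This form vanishes modulo $p$, so it equals $p\eta$ with $\eta\in\Omega^n_E$ supported on $\mathcal I$.
From $\delta(\alpha)=p\,\delta(\beta)$ we get $\dlog\beta-\eta\in B^n_E$.

Write $\dlog\beta=\sum u_Ie_I$. Since this form lies in $\ker(\wp)$, the form $\sum u_I^pe_I-\eta$ is exact too. Its $0$-component therefore vanishes, and so $u_I=0$ for every $I\notin\mathcal I$.
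\end{proof}

\begin{thm}\label{upper}
Let $F$ be a field of characteristic $p$, $n\geq2$ and $m\geq1$. Let $\omega\in K_nF/p^mK_nF$, and suppose $\Shift(\omega)$ is a sum of $\ell$ symbols. Put $R=n\ell\,p^{\,n+\ell-2}$.
Then the symbol length of $\omega$ is at most $mT\binom Rn$. If $m=1$, it is at most
$$T\cdot n\ell\binom{n+\ell-2}{n-1}\,p^{\,n+\ell-2}.$$
\end{thm}

\begin{proof}
Represent $\Shift(\omega)$ by a sum $\alpha\in K_nF$ of $\ell$ symbols. Group the symbols into sums $\alpha_1,\dots,\alpha_k$, of $\ell_1,\dots,\ell_k$ terms, so that each $\alpha_j$ vanishes modulo $p$ and none of its nonempty proper subsums does.
Let $r_j$ be the dimension of the subspace of $\Omega_F^1$ spanned by the differentials of the entries of $\alpha_j$. These entries generate an extension of $F^p$ of degree $p^{r_j}$.

If $\ell_j=1$, the $n$ differentials are dependent, so $r_j\leq n-1$. If $\ell_j\geq2$, Lemma \ref{span} gives $r_j\leq n+\ell_j-2$. In both cases $r_j\leq n+\ell-2$.
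Write $\alpha_j=p\beta_j$ as in Lemma \ref{divide}. Then $\beta_1+\dots+\beta_k$ represents $\omega$.
The two bounds follow by adding up those of the lemma, since $\sum\ell_j=\ell$ and $\binom xn+\binom yn\leq\binom{x+y}n$.
\end{proof}

\section{Lower Bounds for the Symbol Length}

We now show that the exponential factor in Theorem \ref{upper} cannot be avoided, even in characteristic $0$.

\begin{thm}\label{lower}
Let $k$ be a field of characteristic $0$ or $p$, $n\geq2$, $\ell\geq1$ and $M=(p^\ell-1)p^{n-2}$.
There exist a rational function field $F$ over $k$ and $\beta\in K_nF$ such that $p\beta$ is a sum of $\ell$ symbols, while the symbol length of $\beta$ in $K_nF/p^mK_nF$ is at least $M/n$ for every $m\geq1$.
\end{thm}

\begin{proof}
Take variables $u_1,\dots,u_{n-2},a_1,\dots,a_\ell$. Let $Z$ be the set of monomials
$$z=\prod_j(-u_j)^{\eta_j}\prod_ia_i^{\theta_i},\qquad0\leq\eta_j,\theta_i<p,$$
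in which $\theta\neq0$ and the first nonzero $\theta_i$ equals $1$.
To each $z\in Z$ attach $p-1$ new variables. This gives a set $C$ of $M$ variables. For $c\in C$, write $z_c$ for its monomial and $\theta_i(c)$ for the exponent of $a_i$ in $z_c$.
Let $F=k(u,a,C)$, abbreviate the list $u_1,\dots,u_{n-2}$ to $u$, and put
$$f_c=1-c^pz_c,\qquad\beta=\sum_{c\in C}\{u,f_c,c\}.$$
Since $\{c^pz_c,f_c\}=0$ and $\{u_j,-u_j\}=0$, we have
$$p\beta=\sum_{c}\{u,z_c,f_c\}=\sum_{i=1}^\ell\Big\{u,\,a_i,\,\prod_cf_c^{\theta_i(c)}\Big\},$$
which is a sum of $\ell$ symbols.

It is enough to prove the lower bound for $m=1$.
Choose a valuation on $k$ whose residue field $\bar k$ has characteristic $p$ (the trivial one if $\chr(k)=p$). Its Gauss extension to $F$ has the same value group, and residue field $\bar F=\bar k(u,a,C)$.
For $x\in F^\times$, divide $x$ by an element of $k^\times$ of the same value and let $\bar x$ be the residue. It is well defined up to $\bar k^\times$.
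If $x+y=1$, then either one of $\bar x$, $\bar y$, $\bar x/\bar y$ is constant, or we can take $\bar x+\bar y=1$. So there is a homomorphism
$$\rho:K_nF/pK_nF\to\Omega^n_{\bar F/\bar k},\qquad\{x_1,\dots,x_n\}\mapsto\dlog\bar x_1\wedge\dots\wedge\dlog\bar x_n.$$
In $\bar F$ we have $\dlog f_c=\lambda_c\dlog z_c$, where
\begin{equation}\label{lambda}
\lambda_c=1-f_c^{-1}=1-f_c^{-p}\sum_{j=0}^{p-1}c^{pj}z_c^j.
\end{equation}
Therefore
$$\rho(\beta)=\sum_{i=1}^\ell\dlog u_1\wedge\dots\wedge\dlog u_{n-2}\wedge\dlog a_i\wedge\sum_c\theta_i(c)\lambda_c\dlog c.$$

Suppose $\beta$ is congruent modulo $p$ to a sum of fewer than $M/n$ symbols. These have fewer than $M$ entries. Hence there is a nonzero derivation $D$ of $\bar F$ over $\bar k(u,a)$ with $D\bar x=0$ for every entry $x$.
The derivation $D^p$ kills the same elements. So the contractions of $\rho(\beta)$ with $D$ and with $D^p$ both vanish, which means that for every $i$,
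$$\sum_c\theta_i(c)\lambda_c\frac{Dc}c=0\qquad\text{and}\qquad\sum_c\theta_i(c)\lambda_c\frac{D^pc}c=0.$$
Put $y_c=Dc/c$. Applying \eqref{jacobson} to the operator $D+y_c=c^{-1}\circ D\circ c$ and evaluating at $1$ gives $D^p(c)/c=y_c^p+D^{p-1}(y_c)$. Also $D\lambda_c=0$.
Apply $D^{p-1}$ to the first equation and subtract the result from the second. We obtain
\begin{equation}\label{frob}
\sum_c\theta_i(c)\lambda_c\,y_c^p=0\qquad\text{for every }i.
\end{equation}

The monomials $1$ and $z^j$, for $z\in Z$ and $1\leq j\leq p-1$, have distinct exponents modulo $p$. They are thus linearly independent over $\bar F^p$.
Fix $z\in Z$ and an $i$ for which the exponent of $a_i$ in $z$ is $1$. By \eqref{lambda}, the coefficient of $z^j$ in \eqref{frob} gives
$$\sum_{c:\ z_c=z}c^j\,\frac{y_c}{f_c}=0\qquad\text{for }j=1,\dots,p-1.$$
This is a Vandermonde system in $p-1$ unknowns, so $y_c=0$ whenever $z_c=z$. As $z$ was arbitrary, $D=0$, a contradiction.
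\end{proof}

\begin{cor}
Fix $p$ and $n\geq2$. Let $s(\ell)$ be the largest symbol length of a class $\omega\in K_nF/pK_nF$ for which $\Shift(\omega)$ is a sum of $\ell$ symbols, where $F$ ranges over all fields of characteristic $p$.
Then there are positive constants $c_1,c_2$ with $c_1\,p^\ell\leq s(\ell)\leq c_2\,\ell^n p^\ell$ for all $\ell\geq1$. In particular, $\lim_{\ell\to\infty}s(\ell)^{1/\ell}=p$.
\end{cor}

The map $\rho$ is also defined on the henselization of $F$, so Theorem \ref{lower} remains true there. Taking $k=\mathbb Q$, we see that the bound for henselian fields in the next section is necessarily at least exponential in $\ell$.

\section{Symbol Length in $K_nF$}

In this section we divide by $p$ in $K_nF$ itself, which gives bounds independent of $m$.
The compactness argument is a form of the usual specialization from generic objects (compare \cite{Krashen}). What has to be proved is that divisibility by $p$ passes to ultraproducts.

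Let $\mathcal H(p,e)$ be the class of henselian discretely valued fields of characteristic $0$, with residue characteristic $p$, whose normalized valuation satisfies $v(p)\leq e$.
We recall a theorem of Bloch and Kato (\cite{BK}, see also \cite[Section 4]{CT}).
Let $K$ be such a field, with uniformizer $\pi$ and residue field $k$, containing a primitive $p$th root of unity $\zeta$. Put $e'=p\,v(p)/(p-1)$.
Let $U^0=K_nK/pK_nK$, and for $i\geq1$ let $U^i$ be generated by the symbols whose first entry is congruent to $1$ modulo $\pi^i$.
Then $U^i=0$ for $i>e'$, and
\begin{equation}\label{graded}
U^i/U^{i+1}\cong\begin{cases}
K_nk/pK_nk\oplus K_{n-1}k/pK_{n-1}k& i=0,\\
\Omega_k^{n-1}&0<i<e',\ p\nmid i,\\
\Omega_k^{n-1}/Z_k^{n-1}\oplus\Omega_k^{n-2}/Z_k^{n-2}&0<i<e',\ p\mid i,\\
H_p^n(k)\oplus H_p^{n-1}(k)&i=e'.
\end{cases}
\end{equation}
From right to left, the isomorphisms are as follows. For $i=0$ one lifts the entries of a symbol. For $0<i<e'$ one sends $\bar x\dlog\bar y_1\wedge\dlog\bar y_2\wedge\cdots$ to $\{1+\pi^ix,y_1,y_2,\dots\}$, and for $i=e'$ one does the same with $(\zeta-1)^p$ in place of $\pi^i$. On each second summand, $\pi$ is added as the last entry.

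Let $F$ be the ultraproduct of fields $F_1,F_2,\dots$ along a nonprincipal ultrafilter $\mathcal U$; ``almost all'' refers to $\mathcal U$.
Let $G$ be one of the functors $K_n$, $K_n/p$ or the Witt group, or in characteristic $p$, one of $\Omega^n$, $\Omega^n/Z^n$ or $H_p^{n+1}$.
An element of $G(F)$ is given by finitely many elements of $F$, and an equality in $G(F)$ follows from finitely many relations. So there is a natural map $G(F)\to\prod_jG(F_j)/\mathcal U$, which we write as $\alpha\mapsto(\alpha_j)$.

\begin{lem}\label{ultrap}
If all the $F_j$ have characteristic $p$, then this map is injective for $G=\Omega^n$, $\Omega^n/Z^n$, $K_n/p$ and $H_p^{n+1}$, for every $n\geq0$.
\end{lem}

\begin{proof}
Any $\eta\in\Omega^n_F$ can be written as $\sum h_Ie_I$ in terms of finitely many $p$-independent elements $b_1,\dots,b_r$. Both this expression and the $p$-independence hold in almost all $F_j$. This settles $\Omega^n$.
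The cases of $\Omega^n/Z^n$ and $K_n/p$ follow, using the injections $d$ and $\dlog$.

The case of $H_p^1$ is clear, so consider $H_p^{n+1}$ with $n\geq1$. We claim that over any field $k$ of characteristic $p$, a form $\eta$ as above that vanishes in $H_p^{n+1}(k)$ can be written as
\begin{equation}\label{witness}
\eta=\sum_I(u_I^p-u_I)e_I+\sum_{J,\theta}w_{J,\theta}^{\,p}\,b^\theta e_\theta\wedge e_J,\qquad u_I,w_{J,\theta}\in k,
\end{equation}
where only the indices $1,\dots,r$ are involved.
Comparing coefficients, \eqref{witness} is a fixed finite system of polynomial equations. If it is solvable in almost all $F_j$, it is solvable in $F$, and then $\eta$ vanishes in $H_p^{n+1}(F)$. So the claim implies the lemma.

To prove the claim we remove leading terms by Kato's lemma, a method familiar from the work of Aravire and Baeza \cite{AB}.
We may assume $k$ is finitely generated, and complete $b_1,\dots,b_r$ to a $p$-basis. There is a form $\xi=\sum u_Ie_I$ for which $\eta-\sum(u_I^p-u_I)e_I$ is exact.
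Suppose the leading index $I$ of $\xi$ is not contained in $\{1,\dots,r\}$. Then it has larger weight than every index in the support of $\eta$, and so $u_I-u_I^p\in N_I$ by \eqref{leading}.
By Lemma \ref{kato}, we can subtract from $\xi$ an element of $\ker(\wp)$ and lower the weight of its leading index.

Repeating this, we may assume $\xi$ involves only $e_1,\dots,e_r$, and then so does the exact form.
Let $b^\theta e_\theta\wedge\lambda$ be one of its nonzero components. Its leading index contains the largest $i$ with $\theta_i\neq0$, so $\theta_i=0$ for $i>r$.
Deleting from $\lambda$ all terms containing some $e_i$ with $i>r$ therefore leaves this component unchanged. This gives \eqref{witness}.
\end{proof}

\begin{lem}\label{ultra}
The map $K_nF/pK_nF\to\prod_j(K_nF_j/pK_nF_j)/\mathcal U$ is injective in each of the following cases:
\begin{itemize}
\item[(a)] all the $F_j$ have characteristic $p$;
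\item[(b)] all the $F_j$ belong to $\mathcal H(p,e)$ for a fixed $e$;
\item[(c)] $n\leq 2$.
\end{itemize}
\end{lem}

\begin{proof}
If $\chr(F)=p$, then almost all $F_j$ have characteristic $p$ and Lemma \ref{ultrap} applies. Suppose $\chr(F)\neq p$. The statement is clear for $n\leq1$, so let $n\geq2$.
The field $F(\zeta)$ is the ultraproduct of the fields $F_j(\zeta)$, and restriction to it is injective modulo $p$. We may therefore assume $\zeta\in F$, replacing $e$ by $e(p-1)$ in case (b).

Case (c) is standard. By \cite{MS}, a sum of symbols vanishes in $K_2/p$ exactly when the corresponding product of symbol algebras is a matrix algebra, and this is expressed by the solvability of a finite system of equations.

In case (b), $F$ has a henselian valuation ring $\mathcal O$. Its residue field $k$ is the ultraproduct of the residue fields $k_j$, and its value group $\Gamma$ is the ultrapower of $\mathbb Z$.
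Since $v(p)\in\mathbb Z$, the ring $\mathcal O[1/p]$ is a henselian valuation ring with divisible value group $\Gamma/\mathbb Z$ and residue characteristic $0$. It thus contains a field $K$ that maps isomorphically onto its residue field.
The units of $\mathcal O[1/p]$ with residue $1$ are $p$th powers, so $F^\times=K^\times\cdot(F^\times)^p$.
Moreover $\zeta\in K$, and $K\cap\mathcal O\cong\mathcal O/\bigcap_ip^i\mathcal O$ is a henselian discrete valuation ring with residue field $k$. A uniformizer of it gives a uniformizer in almost all $F_j$.

A nonzero $\alpha\in K_nF/pK_nF$ therefore comes from a nonzero element of $K_nK/pK_nK$, which lies in $U^i\setminus U^{i+1}$ for some $i\leq e'$. Let $\eta\neq0$ be its image in \eqref{graded}.
Then $\alpha$ is the sum of the explicit symbols lifting $\eta$ and of finitely many generators of $U^{i+1}$.
The same expression holds in almost all $F_j$. So $\alpha_j$ lies in the $i$th step of the filtration for $F_j$, and its image in \eqref{graded} is $\eta_j$.
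By Lemma \ref{ultrap}, applied to the fields $k_j$, we have $\eta_j\neq0$ for almost all $j$. Hence $\alpha_j\neq0$ for almost all $j$.
\end{proof}

\begin{thm}\label{uniform}
Fix $p$, $n\geq2$ and $\ell$. Let $\mathcal C$ be the class of all fields of characteristic $p$, or the class $\mathcal H(p,e)$ for some $e$, or, if $n=2$, the class of all fields.
There is an integer $N$ such that for every $F\in\mathcal C$, every sum of $\ell$ symbols lying in $pK_nF$ is $p$ times a sum of at most $N$ symbols.

Consequently, let $F\in\mathcal C$ and $m\geq1$, and suppose that $\chr(F)=p$ or that $F$ contains a primitive $p^{m+1}$th root of unity. If $\omega\in K_nF/p^mK_nF$ and $\Shift(\omega)$ is a sum of $\ell$ symbols, then the symbol length of $\omega$ is at most $N$.
\end{thm}

\begin{proof}
Suppose there is no such $N$. Then for every $j$ there are $F_j\in\mathcal C$ and a sum $\alpha_j\in pK_nF_j$ of $\ell$ symbols that is not $p$ times a sum of $j$ symbols.
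The entries of the $\alpha_j$ define a sum $\alpha$ of $\ell$ symbols over the ultraproduct $F$.
By Lemma \ref{ultra}, $\alpha=p\beta$, where $\beta$ is a sum of finitely many symbols, say $t$.
Then $\alpha_j=p\beta_j$ for almost all $j$, and in particular for some $j\geq t$. This is a contradiction.
The second statement follows from the injectivity of $\Shift$.
\end{proof}

\begin{cor}\label{pfister}
For all $n$, $d$ and $e$ there is an integer $P$ with the following property. Over every $F\in\mathcal H(2,e)$, every quadratic form of dimension $d$ in $I^nF$ is Witt equivalent to a sum of at most $P$ scalar multiples of $n$-fold Pfister forms.
\end{cor}

\begin{proof}
Let $q_j\in I^nF_j$ be forms of dimension $d$ over fields in $\mathcal H(2,e)$, and let $q$ be the form they define over the ultraproduct $F$. As in the last proof, it suffices to show that $q\in I^nF$.
Recall from \cite{OVV} that $K_i/2\to I^i/I^{i+1}$ is an isomorphism.
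Suppose $q\in I^iF$ with $i<n$, and let $\alpha\in K_iF/2K_iF$ correspond to its class modulo $I^{i+1}F$.
For almost all $j$, the element $\alpha_j$ corresponds to the class of $q_j$, which is zero.
By Lemma \ref{ultra}, $\alpha=0$, and so $q\in I^{i+1}F$. By induction, $q\in I^nF$.
\end{proof}

\begin{thebibliography}{CKM24}

\bibitem[AB03]{AB} R. Aravire and R. Baeza. The behavior of quadratic and differential forms under function field extensions in characteristic two. \emph{J. Algebra}, 259:361--414, 2003.

\bibitem[BCL26]{BCL} D. Barry, A. Chapman and A. Laghribi. Sums of two symbols in $K_2(F)/2K_2(F)$ in characteristic two. arXiv:2604.15928, 2026.

\bibitem[BK86]{BK} S. Bloch and K. Kato. $p$-adic \'etale cohomology. \emph{Publ. Math. IH\'ES}, 63:107--152, 1986.

\bibitem[BRV10]{BRV} P. Brosnan, Z. Reichstein and A. Vistoli. Essential dimension, spinor groups, and quadratic forms. \emph{Ann. of Math.}, 171:533--544, 2010.

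\bibitem[Cha22]{Chapman} A. Chapman. Symbol length of classes in Milnor $K$-groups. \emph{Algebra i Analiz}, 34(4):214--221, 2022. arXiv:2202.06514.

\bibitem[CKM24]{CKM} A. Chapman, D. Krashen and K. McKinnie. Classes in $H^{n+1}_{p^m}(F)$ of lower exponent. arXiv:2409.16447, 2024.

\bibitem[CM19]{CM} A. Chapman and K. McKinnie. Essential dimension, symbol length and $p$-rank. arXiv:1908.08844, 2019.

\bibitem[CT99]{CT} J.-L. Colliot-Th\'el\`ene. Cohomologie galoisienne des corps valu\'es discrets hens\'eliens, d'apr\`es K. Kato et S. Bloch. In \emph{Algebraic $K$-theory and its applications (Trieste, 1997)}, pages 120--163. World Scientific, 1999.

\bibitem[GS06]{GS} P. Gille and T. Szamuely. \emph{Central simple algebras and Galois cohomology}. Cambridge University Press, 2006.

\bibitem[Izh91]{Izhboldin} O. Izhboldin. On $p$-torsion in $K^M_*$ for fields of characteristic $p$. In \emph{Algebraic $K$-theory}, Adv. Soviet Math. 4, pages 129--144. Amer. Math. Soc., 1991.

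\bibitem[Kat82]{Kato} K. Kato. Galois cohomology of complete discrete valuation fields. In \emph{Algebraic $K$-theory, Part II}, Lecture Notes in Math. 967, pages 215--238. Springer, 1982.

\bibitem[Kra13]{Krashen} D. Krashen. Period and index, symbol lengths, and generic splittings in Galois cohomology. arXiv:1305.5217, 2013.

\bibitem[LP21]{LP} B. Lovitz and F. Petrov. A generalization of Kruskal's theorem on tensor decomposition. arXiv:2103.15633, 2021.

\bibitem[Mat24]{Matzri} E. Matzri. On the symbol length of symbols. In \emph{Amitsur Centennial Symposium}, Contemp. Math. 800, pages 219--231. Amer. Math. Soc., 2024.

\bibitem[MS82]{MS} A. S. Merkurjev and A. A. Suslin. $K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 46:1011--1046, 1982.

\bibitem[OVV07]{OVV} D. Orlov, A. Vishik and V. Voevodsky. An exact sequence for $K^M_*/2$ with applications to quadratic forms. \emph{Ann. of Math.}, 165:1--13, 2007.

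\bibitem[Tig83]{Tignol} J.-P. Tignol. Cyclic algebras of small exponent. \emph{Proc. Amer. Math. Soc.}, 89:587--588, 1983.

\end{thebibliography}

\end{document}
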